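\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Wildness for tensors of arbitrary order: the optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Futorny, Grochow, and Sergeichuk embedded the classification of systems of tensors of order at most 3 into the classification of three-dimensional arrays up to equivalence. We consider systems of tensors of all orders and determine how large the three-dimensional arrays must be. Let $N$ be the number of entries of a system, and let $\mu$ be the least number such that every tensor of the system can be regrouped into a three-dimensional array with sides at most $\mu$. We construct an embedding, valid over every field, into arrays of side $O(\max\{\mu,N^{1/3}\})$. We prove that every affine embedding over an algebraically closed field of characteristic zero needs side $\Omega(\max\{\mu,N^{1/3}\})$. The constants depend only on the maximal order and on the number of vector spaces. In particular, for one tensor of order $r$ on spaces of dimension $n$, the optimal side is $\Theta(n^{\lceil r/3\rceil})$.
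\end{abstract}

\section{Introduction and main result}

We study how economically
\begin{equation}\label{prob}
\parbox[c]{0.8\textwidth}{the problem of classifying the elements of $\F^{m_1}\otimes\F^{m_2}\otimes\F^{m_3}$ (three-dimensional arrays) up to \emph{equivalence}, that is, up to the action of $\GL_{m_1}(\F)\times\GL_{m_2}(\F)\times\GL_{m_3}(\F)$,}
\end{equation}
contains the problem of classifying a system of tensors over a field $\F$. A containment is given by an affine map that sends isomorphic systems to equivalent arrays and nonisomorphic systems to inequivalent arrays. Its \emph{size} is $\max\{m_1,m_2,m_3\}$. We find the least possible size up to a constant factor (Theorem \ref{main}).

For example, an $n\times n\times n\times n$ array has $n^4$ entries, and so a count of parameters leaves room for an embedding of size about $n^{4/3}$. We show that size $O(n^2)$ is enough over every field, and that no affine embedding has size $o(n^2)$ in characteristic zero. The lower bound does not assume that the embedding is equivariant, or that the equivalence of the images depends in any regular way on the isomorphism of the systems.

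\subsection{Known containments}

Futorny, Grochow, and Sergeichuk \cite[Theorem 1.1]{FGS} proved that \eqref{prob} contains the classification of every system of tensors of order at most 3. They pass through arrays partitioned into blocks. Their bound on the size is polynomial in the dimensions and exponential in the number of parts, which grows with the number of tensors.

Grochow and Qiao \cite{GQ1} reduced the isomorphism problem for one tensor of order $r$ on $r$ spaces of dimension $n$ to the isomorphism problem for algebras of dimension $O(r^2n^{r-1})$, and hence to \eqref{prob}. In \cite{GQ4} they reduced algebra isomorphism to \eqref{prob} with a linear increase of the dimension. They also removed a partition into $Q$ parts at the cost of multiplying the sum of the sides by $2^{O(Q)}$. Versions over commutative rings are given in \cite{GQSS}.

Thus, it is known that tensors of higher order can be reduced to \eqref{prob}; our subject is the size. We replace the exponent $r-1$ by $\lceil r/3\rceil$, remove the dependence on the number of parts, and obtain the optimal dependence on the number of tensors. We know of no earlier lower bound for the size other than those obtained by counting dimensions.

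\subsection{Organization of the paper}

Section \ref{smain} contains the definitions and the main theorem. We derive the theorem in Section \ref{sproof} from four statements.

In Section \ref{salg} we prove that
\begin{equation}\label{st1}
\parbox[c]{0.8\textwidth}{the classification of $n$-dimensional algebras that are split into any number of labelled blocks is contained in \eqref{prob} with size $O(n)$.}
\end{equation}
Here we use Albert's theorem on isotopy \cite{Alb}. Triangular algebras and their idempotents have been used before to encode isomorphism problems; see \cite{Gri,GQ1,ZWZ}.

In Section \ref{slay} we prove that
\begin{equation}\label{st2}
\parbox[c]{0.8\textwidth}{if the tensors of a system are regrouped into bilinear maps between the members of a list of tensor products, then the size can be made proportional to the total dimension of the list.}
\end{equation}

In Section \ref{slow} we prove that
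\begin{equation}\label{st3}
\parbox[c]{0.8\textwidth}{in characteristic zero, a tensor with no very long side cannot be embedded substantially better than by its best regrouping into three factors.}
\end{equation}
The first step of the proof extracts from an arbitrary embedding a trilinear identity for power series. The second step compares the multilinear parts of this identity. The passage to power series and the splitting of their multilinear parts are ideas of Efremenko, Garg, Oliveira, and Wigderson \cite{EGOW} and of Garg, Makam, Oliveira, and Wigderson \cite{GMOW}, who used them to obtain barriers for lower bounds on tensor rank.

The tensors with a very long side are treated in Section \ref{svec}, where we prove that
\begin{equation}\label{st4}
\parbox[c]{0.8\textwidth}{over an algebraically closed field of characteristic zero, the classification of one vector of length $n$ already needs size $n$.}
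\end{equation}
The proof rests on a local analogue of Tango's theorem \cite{Tan} on morphisms from projective spaces to Grassmannians.

\subsection{Main theorem}\label{smain}

As in \cite{FGS}, the shape of a system of tensors is given by a directed bipartite graph $G$ with left vertices $t_1,\dots,t_p$ and right vertices $1,\dots,q$. We assume that $p\ge1$ and that no right vertex is isolated. Fix a vector $d=(d_1,\dots,d_q)$ of positive integers and put $V_v:=\F^{d_v}$.

A \emph{letter} is one of the symbols $1,\dots,q,1^*,\dots,q^*$. We set $V_{v^*}:=V_v^*$, $d_{v^*}:=d_v$, and $v^{**}:=v$. For a word $w=x_1\cdots x_k$ we write
\[
|w|:=k,\quad w^*:=x_1^*\cdots x_k^*,\quad V_w:=V_{x_1}\otimes\dots\otimes V_{x_k},\quad d(w):=\dim V_w;
\]
the empty word gives $\F$. These spaces have standard bases, so their elements are arrays. Each arrow between $t_\alpha$ and $v$ gives the letter $v$ or $v^*$, according to its direction. Listing the arrows at $t_\alpha$, we get a word $w_\alpha$, the \emph{type} of $t_\alpha$. A \emph{representation} of $G$ of dimension $d$ is an element
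\[
\mc A=(A_1,\dots,A_p)\in \mc W:=V_{w_1}\oplus\dots\oplus V_{w_p}.
\]
Two representations are \emph{isomorphic} if they lie in one orbit of $\GL(V_1)\times\dots\times\GL(V_q)$.

\begin{definition}\label{demb}
An \emph{embedding} of $(G,d)$ over $\F$ is an affine map $F:\mc W\to\F^{m_1}\otimes\F^{m_2}\otimes\F^{m_3}$ such that $\mc A$ and $\mc B$ are isomorphic if and only if $F(\mc A)$ and $F(\mc B)$ are equivalent. Its \emph{size} is $\max\{m_1,m_2,m_3\}$.

An embedding is \emph{elementary} if it is given by an array in which each coordinate of $\mc W$ occupies exactly one position, all the other entries are $0$ or $1$, and the same array gives an embedding over every field.
\end{definition}

The embeddings constructed in \cite{FGS} are elementary. For positive integers $n_1,\dots,n_k$, put
\[
\mu(n_1,\dots,n_k):=\min_{I_1,I_2,I_3}\ \max_{j}\ \prod_{s\in I_j}n_s,
\]
where the minimum is over all partitions of $\{1,\dots,k\}$ into three sets, some of which may be empty. Define $\mu(x_1\cdots x_k):=\mu(d_{x_1},\dots,d_{x_k})$ and
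\[
\mu:=\max_\alpha\mu(w_\alpha),\qquad N:=\dim\mc W.
\]
Denote by $p_w$ the number of left vertices of type $w$.

\begin{theorem}\label{main}
Let each left vertex of $G$ have at most $r$ arrows, where $r\ge1$.
\begin{itemize}
\item[\rm(a)] There is an elementary embedding of $(G,d)$ of size at most
\[
175\,r\sum_{w:\,p_w>0}\max\bigl\{\mu(w),(p_wd(w))^{1/3}\bigr\}\ \le\ 175\,r(2q+1)^r\max\{\mu,N^{1/3}\}.
\]
\item[\rm(b)] Over an algebraically closed field of characteristic zero, every embedding of $(G,d)$ has size at least
\[
c_r\max\{\mu,N^{1/3}\},\qquad c_r:=(2r)^{-r}(3+3^r)^{-1/2}.
\]
The same holds over every field of characteristic zero if $d_x^2\le d(w_\alpha)$ for all $\alpha$ and all letters $x$ of $w_\alpha$. Over an arbitrary field, every embedding has size at least $N^{1/3}$.
\end{itemize}
\end{theorem}

Neither constant depends on the number of tensors or on the dimensions. Since an elementary embedding is in particular an embedding over $\mathbb C$, the least size of an elementary embedding is $\Theta_{q,r}(\max\{\mu,N^{1/3}\})$ for all $G$ and $d$.

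\begin{corollary}\label{c1}
Let $r\ge2$. Over a field of characteristic zero, the least size of an embedding of the problem of classifying $p$-tuples of tensors of a given type of order $r$, on spaces of dimension $n$, is
\begin{equation}\label{rate}
\Theta_r\bigl(n^{\lceil r/3\rceil}+p^{1/3}n^{r/3}\bigr).
\end{equation}
\end{corollary}

The number of spaces disappears from the upper bound if we use their total dimension.

\begin{corollary}\label{c2}
Let all tensors have order at most $r$, let each type occur at most $p$ times, and let $n=d_1+\dots+d_q$. Then there is an elementary embedding of size $O_r(n^{\lceil r/3\rceil}+p^{1/3}n^{r/3})$. In particular, size $O(p^{1/3}n)$ suffices for the systems considered in \cite{FGS}.
\end{corollary}

\begin{corollary}\label{c3}
The classification of $n_1\times n_2\times n_3$ arrays, partitioned into any number of blocks, up to block-equivalence or linked block-equivalence in the sense of \cite{FGS}, has an elementary embedding of size at most $40(n_1+n_2+n_3)+35$.
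\end{corollary}

\begin{remark}
In positive characteristic we prove only the lower bound $N^{1/3}$. It matches (a) when $\mu=O(N^{1/3})$, for instance in the situation of Corollary \ref{c1} with $r$ divisible by 3. We do not know whether the bound $c_r\mu$ holds for an embedding that is required to work only over a field of positive characteristic. We also make no claim that the dependence of the constants on $q$ and $r$ is optimal.
\end{remark}

\section{Proof of the statement (\ref{st1})}\label{salg}

An \emph{algebra} is a finite-dimensional vector space with a bilinear multiplication, not necessarily associative. Given a basis, its structure constants form a three-dimensional array. Two algebras have equivalent arrays if and only if they are \emph{isotopic}; that is, there are linear bijections $f,g,h$ with $h(xy)=f(x)g(y)$ for all $x,y$.

Fix a decomposition $\F^n=D_1\oplus\dots\oplus D_k$, $k\ge1$, into nonzero coordinate subspaces, which we call \emph{blocks}. A \emph{block algebra} is this space with an arbitrary bilinear multiplication. A \emph{block isomorphism} is an isomorphism of block algebras that maps each $D_b$ onto itself.

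\begin{theorem}\label{talg}
To each block algebra $D$ one can assign a cubic array of side $5(n+k)+25\le 10n+25$ so that $D$ and $D'$ are block isomorphic if and only if their arrays are equivalent. Each structure constant of $D$ occupies one position of the array. The other entries are $0$ or $1$, and they and these positions depend only on the dimensions of the blocks.
\end{theorem}

We first remove the blocks, then make the algebra associative, and then pass from isomorphism to isotopy.

\subsection{Removing the blocks}

Put $D_0:=\F u$ and $\hat D:=D_0\oplus D$. Let $\pi_0,\dots,\pi_k$ be the projections of $\hat D$ onto $D_0,\dots,D_k$, and let $L$ be a space with basis $l_0,\dots,l_k$. We extend the multiplication of $D$ to
\[
E(D):=\F1\oplus L\oplus\hat D
\]
by declaring $1$ to be the unit and setting
\[
ux=x\ \ (x\in\hat D),\qquad l_bx=\pi_b(x)\ \ (x\in\hat D),\qquad l_bl_b=l_{b+1}\ \ (b<k).
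\]
All the remaining products of basis vectors are zero. In particular, $Du=0$ and $\hat DL=0$.

\begin{lemma}\label{lE}
The algebras $E(D)$ and $E(D')$ are isomorphic if and only if $D$ and $D'$ are block isomorphic.
\end{lemma}

\begin{proof}
$\Longleftarrow$. Extend a block isomorphism by fixing $1,u,l_0,\dots,l_k$.

$\Longrightarrow$. Let $\varphi$ be an isomorphism. The subspace $\hat D$ is an ideal with commutative quotient, and $l_bx-xl_b=x$ for $x\in D_b$. Hence $\hat D$ is the span of all commutators, and so $\varphi$ preserves it.

Next, $L=\{z:\hat Dz=0\}$. Indeed, let $\hat Dz=0$ for $z=c1+l+y$ with $l\in L$ and $y\in\hat D$. From $uz=0$ we get $y=-cu$. Then $xz=cx$ for every $x\in D$, so $c=0$ and $z=l$. Therefore $\varphi$ preserves $L$.

Left multiplication identifies the space $L$ with the span of $\pi_0,\dots,\pi_k$. This span is an algebra of operators on $\hat D$, and the $\pi_b$ are its primitive idempotents. Conjugation by $\varphi|_{\hat D}$ preserves this algebra and so permutes the $\pi_b$. Thus $\varphi(l_b)=l_{\sigma(b)}$ for some permutation $\sigma$. The equalities $l_bl_b=l_{b+1}$ give $\sigma(b+1)=\sigma(b)+1$ for all $b<k$, whence $\sigma$ is the identity. So $\varphi|_{\hat D}$ commutes with all $\pi_b$, and $\varphi|_D$ is a block isomorphism.
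\end{proof}

\subsection{Making the algebra associative}

For an algebra $E$ with unit, consider the space of matrices
\[
R(E):=\begin{bmatrix}
\F&\F&E&E&E\\
0&\F&\F&\F&E\\
0&0&\F&\F&E\\
0&0&0&\F&\F\\
0&0&0&0&\F
\end{bmatrix},\qquad \F=\F1\subset E.
\]
It is closed under matrix multiplication and has dimension $5\dim E+10$. Every position $(i,j)$ marked by $E$ has $j-i\ge2$. Hence in a product of entries at positions $(i,j)$, $(j,k)$, $(k,l)$, at least one factor is a scalar. It follows that $R(E)$ is an associative algebra with unit.

\begin{lemma}\label{lR}
The algebras $R(E)$ and $R(E')$ are isomorphic if and only if $E$ and $E'$ are isomorphic.
\end{lemma}

\begin{proof}
$\Longleftarrow$. Apply an isomorphism to each entry.

$\Longrightarrow$. Let $\psi$ be an isomorphism, and let $e_1,\dots,e_5$ denote the diagonal matrix units in both algebras. The radical consists of the strictly upper triangular matrices, and the quotient by it is $\F^5$. Hence $\psi(e_i)\equiv e_{\sigma(i)}$ modulo the radical for some permutation $\sigma$. The element $a:=\sum_ie_{\sigma(i)}\psi(e_i)$ is congruent to $1$, so it is invertible, and $a\psi(e_i)=e_{\sigma(i)}a$. Composing $\psi$ with conjugation by $a$, we get $\psi(e_i)=e_{\sigma(i)}$. Since $e_iR(E)e_j\ne0$ exactly when $i\le j$, the permutation $\sigma$ is the identity.

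Thus $\psi$ acts on the $(i,j)$ entry by a linear bijection $\psi_{ij}$. After a further conjugation by a diagonal matrix, the four maps $\psi_{i,i+1}$ are identities. Multiplying entries at the positions
\[
(1,3)(3,4),\qquad (1,4)(4,5),\qquad (1,2)(2,5),\qquad (2,3)(3,5),
\]
we obtain $\psi_{13}=\psi_{14}=\psi_{15}=\psi_{25}=\psi_{35}$. The products $(1,3)(3,5)$ show that this common map is an isomorphism $E\to E'$.
\end{proof}

\subsection{Passing to isotopy}

\begin{lemma}[Albert \cite{Alb}]\label{lA}
Isotopic associative algebras with unit are isomorphic.
\end{lemma}

\begin{proof}
Let $h(xy)=f(x)g(y)$, and put $a:=f(1)$ and $b:=g(1)$. Then $h(y)=ag(y)$ and $h(x)=f(x)b$. Since $h$ is surjective, $a$ and $b$ are invertible. Therefore $h(xy)=h(x)b^{-1}a^{-1}h(y)$, and $x\mapsto b^{-1}a^{-1}h(x)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{talg}]
Take the array of structure constants of $R(E(D))$ in the natural basis. Its side is $5(n+k+3)+10$. By Lemmas \ref{lE}--\ref{lA}, it has the required property. The structure constants of $D$ appear only in the products $(1,3)(3,5)$, each exactly once, and all the other structure constants are $0$ or $1$.
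\end{proof}

\section{Proof of the statement (\ref{st2})}\label{slay}

\begin{definition}
A \emph{layout} of $G$ is a list of words $u_1,\dots,u_\ell$ (repetitions are allowed), together with an injective map $\alpha\mapsto(a,b,c)\in\{1,\dots,\ell\}^3$ such that $w_\alpha$ coincides with $u_a^*u_b^*u_c$ up to the order of letters.
\end{definition}

A layout allows us to regard $A_\alpha$ as a bilinear map $V_{u_a}\times V_{u_b}\to V_{u_c}$.

\begin{theorem}\label{tlay}
Each layout gives an elementary embedding of $(G,d)$ of size at most $10\Delta+25$, where
\[
\Delta:=1+2\sum_{v=1}^qd_v+\sum_{a=1}^\ell(|u_a|+1)\,d(u_a).
\]
\end{theorem}

\begin{proof}
For a representation $\mc A$, we define a block algebra $D(\mc A)$ with the following blocks:
\begin{itemize}
\item a one-dimensional block $\F e$;
\item the block $V_x$ for each letter $x$;
\item for each $a$ and each $s=0,\dots,|u_a|$, a separate copy $P_{a,s}$ of the space $V_w$, where $w$ consists of the first $s$ letters of $u_a$. We write $P_{a,0}=\F e_a$ and $P_a:=P_{a,|u_a|}$.
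\end{itemize}
Their total dimension is at most $\Delta$. The multiplication is the sum of the following bilinear maps:
\begin{itemize}
\item[(i)] $(e,e)\mapsto e+e_1+\dots+e_\ell$;
\item[(ii)] the pairing $V_{v^*}\times V_v\to\F e$ for each $v$;
\item[(iii)] the tensor multiplication $P_{a,s-1}\times V_x\to P_{a,s}$ for each $a$ and $s\ge1$, where $x$ is the $s$th letter of $u_a$;
\item[(iv)] the map $A_\alpha:P_a\times P_b\to P_c$ for each $\alpha\mapsto(a,b,c)$.
\end{itemize}
No two of these maps involve the same triple of blocks. Hence each coordinate of $\mc A$ occurs exactly once among the structure constants, and the other structure constants are $0$ or $1$. Moreover, a block isomorphism respects each of these maps separately.

Let $\varphi:D(\mc A)\to D(\mc B)$ be a block isomorphism, and let $g_v$ be its restriction to $V_v$. By (i), $\varphi$ fixes $e$ and all $e_a$. By (ii), it acts on $V_{v^*}$ contragrediently to $g_v$. By (iii) and induction on $s$, it acts on $P_{a,s}$ by the map induced by $g=(g_1,\dots,g_q)$. Now (iv) means that $g\mc A=\mc B$. Conversely, if $g\mc A=\mc B$, then the maps induced by $g$ on the blocks form a block isomorphism. It remains to apply Theorem \ref{talg}.
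\end{proof}

\section{Proof of the statement (\ref{st3})}\label{slow}

The notation $V_s$, $N$, and $\mu$ in this section refers to a single tensor on unrelated spaces.

\begin{theorem}\label{tlow}
Let $\F$ have characteristic zero, and let $W=V_1\otimes\dots\otimes V_k$ with $\dim V_s=n_s$. Put $N:=n_1\cdots n_k$ and $\mu:=\mu(n_1,\dots,n_k)$. Suppose that
\[
F:W\to M:=U_1\otimes U_2\otimes U_3,\qquad \dim U_j\le m,
\]
is an injective affine map such that $F(hw)$ is equivalent to $F(w)$ for all $w\in W$ and all $h\in H:=\prod_s\GL(V_s)$. Then
\begin{equation}\label{ineq}
m^2\Bigl(\frac3N+\frac{3^k}{\mu^2}\Bigr)\ge1.
\end{equation}
\end{theorem}

Write $\Gamma:=\GL(U_1)\times\GL(U_2)\times\GL(U_3)$, and let $L:W\to M$ be the linear part of $F$. The element of $\Gamma$ that takes $F(hw)$ to $F(w)$ may depend on $w$. The next lemma shows that this dependence can be neglected modulo a subspace of dimension at most $3m^2$, which is the same for all $h$.

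\subsection{The lemma that eliminates the dependence on the tensor}

We extend scalars to the algebraic closure $\bar\F$. Let $X=(X_1,\dots,X_k)$, where $X_s$ is an $n_s\times n_s$ matrix of independent variables.

\begin{lemma}\label{lid}
There exist $(h_1,\dots,h_k)\in H(\bar\F)$, matrices $\delta_j(X)\in\End(U_j)\otimes\bar\F[[X]]$, a linear map $\pi:M\to W$, and an operator $P\in\End W$ of rank at least $N-3m^2$ such that
\begin{equation}\label{ident}
\pi\,\bigl(\delta_1(X)\otimes\delta_2(X)\otimes\delta_3(X)\bigr)\,L
=P\,\bigl((h_1+X_1)\otimes\dots\otimes(h_k+X_k)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Consider the variety
\[
\mc P:=\{(h,w,\delta)\in H\times W\times\Gamma:\ \delta F(h^{-1}w)=F(w)\}
\]
over $\bar\F$. Its projection to $H\times W$ contains all $\F$-points, which are dense since $\F$ is infinite. Hence some irreducible component of $\mc P$ dominates $H\times W$. By generic smoothness in characteristic zero, the projection of this component is smooth at some point, and so it has a formal section through this point. Let $((h_1,\dots,h_k),w_0)$ be the image of the point, and put $h:=\bigotimes_s(h_s+X_s)$. We obtain a triple of invertible matrices $\delta(X,Y)$ over $\bar\F[[X,Y]]$, where $Y$ is a vector of variables in $W$, such that
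\begin{equation}\label{sect}
\delta(X,Y)\,F\bigl(h^{-1}(w_0+Y)\bigr)=F(w_0+Y).
\end{equation}

Define
\[
T:=\bigl\{(\xi_1\otimes1\otimes1+1\otimes\xi_2\otimes1+1\otimes1\otimes\xi_3)F(w_0):\ \xi_j\in\End U_j\bigr\}.
\]
This is a subspace of $M$ of dimension at most $3m^2$. Put $\delta:=\delta(X,0)=\delta_1(X)\otimes\delta_2(X)\otimes\delta_3(X)$. For $z\in W$, let $\delta'$ be the derivative of $\delta(X,Y)$ with respect to $Y$ in the direction $z$ at $Y=0$. Differentiating \eqref{sect} and using $F(h^{-1}w_0)=\delta^{-1}F(w_0)$, we get
\[
\delta'\delta^{-1}F(w_0)+\delta Lh^{-1}z=Lz.
\]
By the Leibniz rule, all coefficients of the power series $\delta'\delta^{-1}F(w_0)$ lie in $T$.

Since $L$ is injective, there is a linear map $\pi:M\to W$ such that $\pi(T)=0$ and $P:=\pi L$ has rank at least $N-\dim T$. Applying $\pi$, we obtain $\pi\delta Lh^{-1}=P$, which is \eqref{ident}.
\end{proof}

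\subsection{Proof of Theorem \ref{tlow}}

For $I\subset\{1,\dots,k\}$, put $n_I:=\prod_{s\in I}n_s$. Consider the part of $\delta_j(X)$ that has degree $1$ in $X_s$ for $s\in I$ and degree $0$ in $X_s$ for $s\notin I$. It is multilinear, and so it defines a linear map
\[
\delta_j^I:\ \bigotimes_{s\in I}\End V_s\to\End U_j,\qquad \rank\delta_j^I\le\min\{n_I^2,m^2\}.
\]
Equate the parts of \eqref{ident} that have degree $1$ in each of $X_1,\dots,X_k$. We find that
\begin{equation}\label{multi}
PA=\sum_{I_1,I_2,I_3}\pi\,\bigl[(\delta_1^{I_1}\otimes\delta_2^{I_2}\otimes\delta_3^{I_3})(A)\bigr]\,L
\end{equation}
for $A=X_1\otimes\dots\otimes X_k$, and hence for all $A\in\bigotimes_s\End V_s=\End W$. The sum is over the $3^k$ ordered partitions of $\{1,\dots,k\}$ into three sets.

Regard both sides of \eqref{multi} as linear functions of $A$. The left-hand side has rank $N\rank P\ge N(N-3m^2)$. In every partition, some part $I_j$ has $n_{I_j}\ge\mu$. We bound the rank of $\delta_j^{I_j}$ by $m^2$ for this part and by $n_{I_j}^2$ for the other two parts. Thus every summand has rank at most $m^2N^2/\mu^2$, and
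\[
N(N-3m^2)\le3^km^2N^2/\mu^2.
\]
Dividing by $N^2$, we get \eqref{ineq}. \qed

\section{Proof of the statement (\ref{st4})}\label{svec}

In this section, $\F$ is algebraically closed of characteristic zero, and $M$ and $\Gamma$ are as in Section \ref{slow}, with $1\le\dim U_j\le m$.

\begin{theorem}\label{tvec}
Let $n>m$, and let $f:\A^n\to M$ be a morphism that maps $\A^n\setminus\{0\}$ into one $\Gamma$-orbit $O$. Then $f(0)\in O$.
\end{theorem}

\begin{lemma}\label{lgr}
Let $n>m\ge1$, let $Z$ be an open neighbourhood of $0$ in $\A^n$, and let $S$ be a subbundle of the trivial bundle $\mc O^m$ on $Z\setminus\{0\}$. Then, after shrinking $Z$, the bundle $S$ extends to a subbundle of $\mc O^m$ on $Z$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $k$ be the rank of $S$. The cases $k=0$ and $k=m$ are trivial, so let $0<k<m$. Denote by $e_1$ the first basis vector of $\F^m$ and by $y_1$ the first coordinate. The sets
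\[
\Sigma_1:=\{z\ne0:\ e_1\in S_z\},\qquad \Sigma_2:=\{z\ne0:\ y_1(S_z)=0\}
\]
are disjoint and closed in $Z\setminus\{0\}$. They are the zero loci of sections of $\mc O^m/S$ and $S^*$, and so their components have codimension at most $m-k$ and $k$, respectively. If both closures contained $0$, then their intersection would have dimension at least $n-m>0$, since $Z$ is smooth. This is impossible. Hence, after shrinking $Z$, one of the two sets is empty. Replacing $S$ by its annihilator interchanges them, so we may assume that $\Sigma_2=\varnothing$.

Then $y_1:S\to\mc O$ is surjective, and its kernel $S'$ is a subbundle of $\mc O^{m-1}$. By induction, $S'$ extends over $0$. Shrinking $Z$, we choose a trivialization of $\mc O^m/S'$ on $Z$ whose first coordinate is $y_1$. The line bundle $S/S'$ is spanned by a vector $(1,f_2,f_3,\dots)$, in which the $f_i$ are regular on $Z\setminus\{0\}$. Since $n\ge2$, they extend to $Z$. This extends $S/S'$, and hence $S$.
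\end{proof}

\begin{proof}[Proof of Theorem \ref{tvec}]
Write $O=\Gamma/K$, and let $K_u$ be the unipotent radical of $K$. In each $U_j$, take the flag whose first member is the space of $K_u$-fixed vectors, whose second member is the preimage of the space of $K_u$-fixed vectors of the quotient, and so on. Let $Q\subset\Gamma$ be the stabilizer of these three flags, and let $Q_u$ be its unipotent radical. Then $K\subset Q$ and $K_u\subset Q_u$. (This is the Borel--Tits construction for general linear groups.) Consider the projections
\[
O=\Gamma/K\longrightarrow\Gamma/KQ_u\longrightarrow\Gamma/Q.
\]
The fibre of the first one is $Q_u/(Q_u\cap K)$. It is affine, being a homogeneous space of a unipotent group. The fibre of the second one is the quotient of $Q/Q_u$ by the image of $K$. This image is a quotient of $K/K_u$ and so is reductive; therefore the second fibre is also affine. Both projections are locally trivial in the \'etale topology. Hence their composite $\rho:O\to\Gamma/Q$ is an affine morphism.

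The variety $\Gamma/Q$ is a product of flag varieties of the spaces $U_j$. Applying Lemma \ref{lgr} to each member of the flags, we extend $\rho f$ to a neighbourhood $Z$ of $0$. After shrinking $Z$, its image lies in an affine open set $Y\subset\Gamma/Q$. Then $f$ maps $Z\setminus\{0\}$ to the affine variety $\rho^{-1}(Y)\subset O$. Since $n\ge2$, this map extends to a morphism $Z\to\rho^{-1}(Y)$. The extension coincides with $f$ on a dense set, and hence everywhere. Thus $f(0)\in O$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
For each type $w$ with $p_w>0$, put
\[
M_w:=\max\{\mu(w),(p_wd(w))^{1/3}\}.
\]
Up to the order of letters, $w=u_1^*u_2^*u_3$ with $d(u_j)\le\mu(w)$. Include in the list
\[
a_j:=\lceil M_w/d(u_j)\rceil\le2M_w/d(u_j)
\]
new copies of $u_j$ for $j=1,2,3$. Since $a_1a_2a_3\ge M_w^3/d(w)\ge p_w$, we can assign different triples of these copies to the $p_w$ vertices of type $w$. Doing this for all types, we obtain a layout.

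The copies made for $w$ contribute at most $6(r+1)M_w\le12rM_w$ to $\Delta$. Every $v$ occurs, with or without a star, in some type $w$, and then $d_v\le\mu(w)$. Hence $\sum_vd_v\le r\sum_wM_w$, and $\Delta\le15r\sum_wM_w$. Theorem \ref{tlay} gives the first bound. The second one follows since $M_w\le\max\{\mu,N^{1/3}\}$ and there are at most $(2q+1)^r$ types.
\end{proof}

\begin{remark}
If $r\le3$, then we can take $|u_j|\le1$. In this case each tensor of the system is a subarray of the resulting array, as in \cite[Theorem 1.1]{FGS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Let $F$ be an embedding of size $m$. If $F(\mc A)=F(\mc B)$, then $F(\mc A-\mc B)=F(0)$, so $\mc A-\mc B$ is isomorphic to $0$ and $\mc A=\mc B$. Thus $F$ is injective, and $m\ge N^{1/3}$ over every field.

It remains to prove that $m\ge c_r\mu$. Choose $\alpha$ such that $w:=w_\alpha=x_1\cdots x_k$ has $\mu(w)=\mu$. We consider only the representations in which all the tensors except $A_\alpha$ are zero.

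\medskip\noindent
\emph{Case 1: $d_{x_s}^2>d(w)$ for some $s$.} The vertex of the letter $x_s$ occurs in $w$ only once. Separating $x_s$ from the other letters, we see that $\mu\le d_{x_s}$. Fix a nonzero vector in each of the other factors of $V_w$, and let $A(y)$ be their tensor product with $y\in V_{x_s}$. The tensors $A(y)$ with $y\ne0$ are isomorphic to each other and are not isomorphic to $A(0)=0$. Theorem \ref{tvec}, applied to $y\mapsto F(A(y))$, gives $m\ge d_{x_s}\ge\mu$. This is the only place where $\F$ has to be algebraically closed.

\medskip\noindent
\emph{Case 2: $d_{x_s}^2\le d(w)$ for all $s$.} Split $w$ into its longest initial segment of dimension at most $\sqrt{d(w)}$, the next letter (if there is one), and the rest. All three parts have dimension at most $\sqrt{d(w)}$. Hence
\begin{equation}\label{musq}
\mu\le\sqrt{d(w)}.
\end{equation}

We now make the factors of $V_w$ unrelated. Let $J:=\{s:d_{x_s}\ge r\}$. For $s\in J$, choose a coordinate subspace $V'_s\subset V_{x_s}$ of dimension $n_s:=\lfloor d_{x_s}/r\rfloor$. Since $k\le r$, we can do this so that the positions $s$ belonging to the same vertex use disjoint sets of coordinates. For $s\notin J$, take the first coordinate line as $V'_s$ and put $n_s:=1$. Then $d_{x_s}\le2rn_s$ for all $s$.

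Every element of $\prod_{s\in J}\GL(V'_s)$, acting on $W':=\bigotimes_sV'_s\subset V_w$, is induced by a tuple of block-diagonal matrices in $\prod_v\GL(V_v)$. Therefore Theorem \ref{tlow} applies to the restriction of $F$ to $W'\cong\bigotimes_{s\in J}V'_s$. With $N':=n_1\cdots n_k$ and $\mu':=\mu(n_1,\dots,n_k)$, it gives
\[
m\ge(3+3^r)^{-1/2}\min\{\sqrt{N'},\mu'\}.
\]
(If $J$ is empty, this inequality is trivial.) Finally, $\mu\le(2r)^r\mu'$, and $\mu\le\sqrt{d(w)}\le(2r)^r\sqrt{N'}$ by \eqref{musq}. Hence $m\ge c_r\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Here $q\le r$, $\mu=n^{\lceil r/3\rceil}$, $N=pn^r$, and $d_x^2=n^2\le d(w)$. So \eqref{rate} follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Write $r=r_1+r_2+r_3$ with $0\le r_j\le\lceil r/3\rceil$, and put $M_0:=\max\{n^{\lceil r/3\rceil},p^{1/3}n^{r/3}\}$. For $j=1,2,3$, include in the list $a_j:=\lceil M_0/n^{r_j}\rceil$ new copies of every word of length at most $r_j$. Each type can be written as $u_1^*u_2^*u_3$ with $|u_j|\le r_j$, and different types give different triples of words. Since $a_1a_2a_3\ge p$, we obtain a layout.

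The sum of $d(u)$ over all words $u$ of length $t$ is $(2n)^t$. Hence
\[
\Delta\le1+2n+(r+1)\sum_{j=1}^3a_j\cdot2(2n)^{r_j}=O_r(M_0),
\]
and we apply Theorem \ref{tlay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
In a block-equivalence, each part of the three index sets is transformed by its own nonsingular matrix. In a linked block-equivalence, some of these matrices are required to be equal or contragredient. Take one right vertex for each class of linked parts. Then each part corresponds to a letter, and each spatial block is a tensor of type $xyz$, where $x,y,z$ are the letters of its three parts.

Form a list with one entry for each part: $x^*$ for a part of the first index set, $y^*$ for a part of the second, and $z$ for a part of the third. Assigning to each spatial block its three parts, we get a layout with $\Delta\le1+4(n_1+n_2+n_3)$. Theorem \ref{tlay} completes the proof.
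\end{proof}

\end{document}
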